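\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SLR}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\SLC}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\title[Geodesic completeness on $\mathrm{SL}(2)$ by means of a square root]
{Geodesic completeness of left-invariant metrics on $\mathrm{SL}(2)$ by means of a square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Elshafei, Ferreira and Reis, of the complete
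left-invariant holomorphic metrics on $\SLC$. The proof uses no normal forms: an incomplete geodesic
is obtained from a cyclic vector by extracting the square root of an operator. The same identity
yields the classification on $\SLR$, the maximal domain of each real geodesic, and the
semicompleteness of the complex Euler-Arnold vector field.
\end{abstract}

\maketitle

\section{Introduction}

Left-invariant Riemannian metrics on a Lie group are always geodesically complete. This is no longer
so for indefinite metrics, nor for their complex counterpart, the holomorphic Riemannian metrics (cf.
\cite{LeBrun}). The usual way to decide on completeness comes from Euler's equations for the rigid
body, as interpreted by Arnold \cite{Arnold}: the geodesics are governed by a quadratic vector field
on the Lie algebra, the Euler-Arnold vector field. On a semisimple group with Killing form $B$, this
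field is expressed in terms of the $B$-self-adjoint isomorphism $\Phi$ associated with the metric $q$
through $q(x,y)=B(\Phi x,y)$.

The case of $\SLR$ was first considered by Guediri and Lafontaine \cite{G-L}. It was settled by
Bromberg and Medina \cite{B-M}, who went through the Jordan forms of $\Phi$ and showed that a metric
is incomplete exactly when its Euler-Arnold field has a non-zero fixed point, called an idempotent.
Tholozan \cite{Tholozan} characterized the incomplete metrics by the transversality of two quadratic
cones (see also the account in \cite{EKV}). Elshafei, Ferreira and Reis \cite{EFR} then described the
domains of the individual geodesics and solved the holomorphic problem on $\SLC$. They bring $\Phi$ to
normal form in a basis adapted to $B$, find the brackets of that basis by means of the automorphism
group, and examine, for each normal form, the foliation induced on the plane at infinity.

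In this paper these steps are replaced by one observation. If $v$ is a cyclic vector of $\Phi$, the
value of the Euler-Arnold field at $v$ can be written as $Wv$, with $W$ a polynomial in $\Phi$, and
then \emph{the vector $\sqrt{W}\,v$ is a multiple of an idempotent}. There is no need to distinguish
between Jordan forms, or to study how two cones meet.

The paper has two parts. The first (Sections \ref{sec:EA} and \ref{sec:SLC}) contains a complete
proof, using only linear algebra once the Euler-Arnold equation is written down, of the main result.

\begin{teo}[{\cite[Theorem 1.4]{EFR}}]\label{thm:main}
A left-invariant holomorphic metric on $\SLC$ is complete if and only if its associated isomorphism
$\Phi$ has an eigenspace of dimension at least $2$.
\end{teo}

The second part (Sections \ref{sec:Lax}, \ref{sec:SLR} and \ref{sec:semi}) is not needed for
Theorem~\ref{thm:main}. It shows that the other results of \cite{EFR} on these two groups come from
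the same source. In Section~\ref{sec:Lax} we integrate the Euler-Arnold equation with the help of a
cyclic vector. In Section~\ref{sec:SLR} we ask when the square root above can be taken real, and this
gives the following classification.

\begin{teo}[\cite{B-M}]\label{thm:real}
A left-invariant pseudo-Riemannian metric on $\SLR$ is complete if and only if one of the following
holds.
\begin{itemize}
\item[(a)] $\Phi$ has an eigenspace of dimension at least $2$.
\item[(b)] $\Phi$ has three distinct real eigenvalues and
$(1/\lambda_2-1/\lambda_3)(1/\lambda_3-1/\lambda_1)<0$, where $\lambda_3$ is the eigenvalue whose
eigenvectors $e$ satisfy $B(e,e)<0$.
\item[(c)] $\Phi$ has minimal polynomial $(T-\mu)(T-\lambda)^2$ with $\mu\neq\lambda$, and
$(1/\mu-1/\lambda)\zeta<0$. Here $\zeta=B((\Phi-\lambda I)y,y)$ for any
$y\in\ker(\Phi-\lambda I)^2\setminus\ker(\Phi-\lambda I)$.
\end{itemize}
\end{teo}

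In the same section, the maximal domain of each geodesic of an incomplete metric is read off from a
cubic polynomial (Theorem~\ref{thm:domain}). This takes the place of the case-by-case study in
\cite[Sections 6--8]{EFR} and contains Theorems 1.2 and 1.3 of that paper. Finally, in
Section~\ref{sec:semi} we return to complex time and prove the following.

\begin{teo}[{cf. \cite[Theorem 9.3]{EFR}}]\label{thm:semi}
For every left-invariant holomorphic metric on $\SLC$, the integral curves of the Euler-Arnold vector
field extend meromorphically to $\C$. In particular, this vector field is semicomplete.
\end{teo}

Our contribution lies in the proofs, and some of their ingredients are borrowed. Idempotents are used
as in \cite{B-M}. The easy half of Theorem~\ref{thm:main} is the linearization argument of
\cite{B-M,EFR}, written without coordinates. Taking a square root which is a polynomial in a given
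operator is the classical device for proving that similar complex symmetric matrices are orthogonally
similar \cite[Chapter XI]{Gantmacher}. Lastly, for diagonal matrices, Equation~\eqref{eq:sharp} below
is the familiar form $\dot s_1=s_2s_3$, $\dot s_2=s_3s_1$, $\dot s_3=s_1s_2$ of the Euler top, whose
integration by means of the squares $s_i^2$ is classical (see, for instance, \cite{F-U}).

\section{The Euler-Arnold formalism}\label{sec:EA}

Let $\K$ be $\R$ or $\C$ and let $\fg=\mathfrak{sl}(2,\K)$. Fix a left-invariant metric $q$ on
$\mathrm{SL}(2,\K)$, holomorphic if $\K=\C$. It is called \emph{complete} if all its geodesics are
defined on the whole of $\K$. We write
\[
A=\Phi^{-1}\qquad\text{and}\qquad E(z)=[z,Az],\quad z\in\fg,
\]
and call $E$ the Euler-Arnold vector field. The operator $A$ is $B$-self-adjoint and has the same
eigenspaces as $\Phi$.

\begin{proposition}[Arnold, \cite{Arnold}]\label{prop:EA}
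A curve $\gamma$ is a geodesic if and only if $z=\Phi(\gamma^{-1}\dot\gamma)$ satisfies the Lax-pair
equation $\dot z=E(z)$. The metric $q$ is complete if and only if all solutions of this equation are
defined on $\K$.
\end{proposition}

\begin{proof}
Let $x=\gamma^{-1}\dot\gamma$. The geodesic equation is $\dot x+\nabla_xx=0$, and Koszul's formula
for left-invariant fields gives $q(\nabla_xx,y)=-q(x,[x,y])$. Hence $\gamma$ is a geodesic if and
only if $B(\dot z,y)=B(z,[x,y])=B([z,x],y)$ for all $y\in\fg$, that is, $\dot z=[z,Az]$. The curve
$\gamma$ is recovered from $z$ through the linear equation $\dot\gamma=\gamma\,(Az)$, which can be
solved on any interval, or simply connected domain of $\C$, where $z$ is defined.
\end{proof}

An \emph{idempotent} is a vector $z\neq0$ with $E(z)=z$. It gives the solution $t\mapsto z/(1-t)$, so
a metric with an idempotent is incomplete.

Since $B$ is $\ad$-invariant and non-degenerate, the trilinear form
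\[
\omega(x,y,z)=B([x,y],z)
\]
is alternating and non-zero. As $\dim\fg=3$, it is a volume form. Let $\K[A]$ be the algebra of
polynomials in $A$. Its elements are self-adjoint and commute with one another.

\begin{lemma}\label{lem:key}
For all $S\in\K[A]$ and $v\in\fg$, we have $S\,E(Sv)=\det(S)\,E(v)$.
\end{lemma}

\begin{proof}
For every $y\in\fg$,
\[
B(S\,E(Sv),y)=\omega(Sv,SAv,Sy)=\det(S)\,\omega(v,Av,y)=\det(S)\,B(E(v),y).\qedhere
\]
\end{proof}

We also need two standard facts of linear algebra. First, an operator has a \emph{cyclic vector} (in
our case, a vector $v$ such that $v,Av,A^2v$ is a basis) if and only if all its complex eigenspaces
are lines. The second fact is the next lemma, in which $p(T)=\det(TI-A)$.

\begin{lemma}\label{lem:sqrt}
Let $w\in\K[T]$ vanish at no complex root of $p$. If $\K=\R$, assume also that $w$ is positive at the
real roots of $p$. Then $w(A)=S^2$ for some invertible $S\in\K[A]$.
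\end{lemma}

\begin{proof}
Choose a holomorphic branch of $\sqrt w$ near each root of $p$. Let $f$ be the polynomial of degree at
most $2$ which interpolates these branches at the roots, counted with multiplicity. Then $p$ divides
$f^2-w$, so $S=f(A)$ satisfies $S^2=w(A)$, which is invertible. If $\K=\R$, the branches can be chosen
compatibly with complex conjugation, and then $f$ is real by uniqueness.
\end{proof}

\section{The Lie group $\SLC$}\label{sec:SLC}

Theorem~\ref{thm:main} is the conjunction of the two propositions of this section.

\begin{proposition}\label{prop:incomplete}
Let $\K=\C$. If all eigenspaces of $A$ are lines, then there is an idempotent, and so $q$ is
incomplete.
\end{proposition}

\begin{proof}
Take a cyclic vector $v$ and write $E(v)=w(A)v$ with $w$ a polynomial. For a root $\nu$ of $p$,
consider the monic quadratic polynomial $p_\nu(T)=p(T)/(T-\nu)$. By the Cayley-Hamilton theorem,
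$w(A)p_\nu(A)=w(\nu)p_\nu(A)$. Since $w(A)$ is self-adjoint and $\omega$ is alternating,
\begin{equation}\label{eq:w}
w(\nu)\,B(v,p_\nu(A)v)=B(E(v),p_\nu(A)v)=\omega(v,Av,A^2v)\neq0 .
\end{equation}
Thus $w(\nu)\neq0$ for every $\nu$, and Lemma~\ref{lem:sqrt} provides an invertible $S\in\C[A]$ with
$E(v)=S^2v$. By Lemma~\ref{lem:key},
\[
E(Sv)=\det(S)\,S^{-1}E(v)=\det(S)\,Sv .
\]
Therefore $Sv/\det(S)$ is an idempotent.
\end{proof}

\begin{proposition}\label{prop:complete}
Let $\K=\R$ or $\C$. If $A$ has an eigenspace of dimension at least $2$, then $q$ is complete.
\end{proposition}

\begin{proof}
For some $\nu\in\K$, the self-adjoint operator $A-\nu I$ has rank at most one. Hence
$Az=\nu z+c\,B(e,z)e$ for some $c\in\K$ and $e\in\fg$, and $E(z)=c\,B(e,z)[z,e]$. The function
$B(e,\cdot)$ is a first integral, because $B(e,[z,e])=0$. The solution through $z_0$ is thus
$\exp(-tc\,B(e,z_0)\,\ad_e)\,z_0$, which is defined for all $t\in\K$.
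\end{proof}

\section{Lax-pair equations in the presence of a cyclic vector}\label{sec:Lax}

Suppose that $A$ has a cyclic vector $v$. Then $S\mapsto Sv$ is a linear isomorphism from $\K[A]$
onto $\fg$, and $E(v)=Wv$ for a unique $W\in\K[A]$. Denote by $S^\#$ the adjugate of $S$, so that
\begin{equation}\label{eq:adj}
SS^\#=\det(S)I\qquad\text{and}\qquad S^\#=S^2-\sigma_1S+\sigma_2I,
\end{equation}
where $\sigma_1,\sigma_2$ are the first two elementary symmetric functions of the eigenvalues of $S$.

\begin{lemma}\label{lem:line}
In the variable $S$, where $z=Sv$, the Lax-pair equation is $\dot S=S^\#W$. If $S(t)$ is a solution
with $S(0)=S_0$ and $u(t)=2\int_0^t\det S$, then
\begin{equation}\label{eq:line}
S^2=S_0^2+uW .
\end{equation}
Moreover, the solution can be continued along a path of finite length in $\K$ as long as $u$ remains
bounded.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:key} gives $E(Sv)=S^\#Wv$ for invertible $S$, and hence for all $S$ by continuity.
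Then $\frac{d}{dt}S^2=2SS^\#W=\dot uW$, which proves \eqref{eq:line}. If $u$ is bounded, then so is
$S^2$. The eigenvalues of $S$ are then bounded, and so are $\sigma_1$ and $\sigma_2$. By
\eqref{eq:adj} we get $\|\dot S\|\leq C(1+\|S\|)$ for a constant $C$, and Gr\"onwall's inequality
prevents blow-up.
\end{proof}

The idempotent found in Proposition~\ref{prop:incomplete} is itself a cyclic vector, being the image
of one under an invertible element of $\K[A]$. When $v$ is a cyclic idempotent we have $W=I$, and the
Lax-pair equation becomes
\begin{equation}\label{eq:sharp}
\dot S=S^\# .
\end{equation}

\begin{lemma}\label{lem:cubic}
Along the solution of \eqref{eq:sharp} through $S_0$, the function $u$ satisfies
\begin{equation}\label{eq:newton}
\dot u^2=4P(u)\quad\text{and}\quad\ddot u=2P'(u),\qquad\text{where}\quad P(u)=\det(S_0^2+uI).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:line}, $\dot u^2=4\det(S^2)=4P(u)$. Jacobi's formula for the derivative of a
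determinant gives $\ddot u=2\,\Tr(S^\#\dot S)=2\,\Tr((S^2)^\#)=2P'(u)$.
\end{proof}

\section{Characterization of geodesics on $\SLR$}\label{sec:SLR}

In this section $\K=\R$, so that $B$ has signature $(+,+,-)$. In view of
Proposition~\ref{prop:complete}, we assume that the real eigenspaces of $A$ are lines. Non-real
eigenvalues are simple, so $A$ has a real cyclic vector $v$. We write $E(v)=w(A)v$ with $w\in\R[T]$.
After complexification, \eqref{eq:w} holds at every root of $p$.

\subsection{Characterization of geodesically complete metrics}

For each real eigenvalue $\nu$ of $A$, let $c_\nu=B(v,p_\nu(A)v)$. By \eqref{eq:w}, the product
$w(\nu)c_\nu$ is non-zero and does not depend on $\nu$.

\begin{proposition}\label{prop:sign}
If all the numbers $c_\nu$ have the same sign, then there is a cyclic idempotent and $q$ is
incomplete. Otherwise $q$ is complete.
\end{proposition}

\begin{proof}
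In the first case the numbers $w(\nu)$, $\nu$ real, also have the same sign. Replacing $v$ by $-v$
changes $w$ into $-w$, so we may assume that they are positive. Lemma~\ref{lem:sqrt} gives a real
square root $S$ of $w(A)$, and $Sv/\det(S)$ is a cyclic idempotent, as before.

In the second case, $w(\nu)>0>w(\nu')$ for two real eigenvalues $\nu,\nu'$. Every $S\in\R[A]$ acts on
the corresponding eigenvectors by real scalars, whose squares are non-negative. Applying
\eqref{eq:line} to these two eigenvectors, we find constants $k,k'$ such that $k+uw(\nu)\geq0$ and
$k'+uw(\nu')\geq0$ along a given solution. So $u$ is bounded, and the solution is complete by
Lemma~\ref{lem:line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
It remains to compute the signs of the $c_\nu$. If $A$ has only one real eigenvalue, of any
multiplicity, then $q$ is incomplete by Proposition~\ref{prop:sign}.

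Suppose that there are three distinct real eigenvalues $\nu_i=1/\lambda_i$. Their eigenvectors $e_i$
are orthogonal, and we label them so that only $B(e_3,e_3)$ is negative. For $v=e_1+e_2+e_3$ we get
$c_{\nu_i}=p'(\nu_i)B(e_i,e_i)$. Now $p'$ is negative at the middle root and positive at the other
two. The three signs therefore agree exactly when $\nu_3$ is the middle root, that is, when
$(\nu_2-\nu_3)(\nu_3-\nu_1)>0$. This gives (b).

Suppose finally that $A$ has a simple eigenvalue $\eta=1/\mu$, with eigenvector $e$, and a double
eigenvalue $\nu=1/\lambda$. Let $N=\Phi-\lambda I$ and let $y$ be as in (c). The plane
$e^\perp=\ker N^2$ is non-degenerate and contains the null vector $Ny\neq0$, so $B(e,e)>0$. On this
plane $A=\nu I-\nu^2N$. For the cyclic vector $v=e+y$ we obtain
\[
c_\eta=B(v,(A-\nu I)^2v)=(\eta-\nu)^2B(e,e)>0,\qquad
c_\nu=B(v,(A-\eta I)(A-\nu I)v)=(\eta-\nu)\nu^2\zeta .
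\]
The signs differ exactly when $(\eta-\nu)\zeta<0$, which gives (c).
\end{proof}

\subsection{Study of geodesics for the incomplete metrics}

Let $q$ be incomplete and fix a cyclic idempotent $v$, as provided by Proposition~\ref{prop:sign}.
Given a geodesic, write $z(0)=S_0v$ and let $s_1,s_2,s_3$ be the eigenvalues of $S_0$. The polynomial
of Lemma~\ref{lem:cubic} is $P(u)=(u+s_1^2)(u+s_2^2)(u+s_3^2)$. Let $r$ be its largest real root.

\begin{teo}\label{thm:domain}
The maximal domain of definition of the geodesic is
\begin{itemize}
\item[(i)] the whole of $\R$, if $r$ is a multiple root and $r\geq0$;
\item[(ii)] a half-line, if $r$ is a multiple root and $r<0$;
\item[(iii)] a bounded interval, of length $\int_r^\infty du/\sqrt{P(u)}$, if $r$ is a simple root.
\end{itemize}
\end{teo}

\begin{proof}
By Lemma~\ref{lem:line}, the domain is that of the maximal solution of $\ddot u=2P'(u)$ with $u(0)=0$
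and $\dot u(0)=2\det S_0$. Since $4P(u)=\dot u^2\geq0$, the function $u$ is bounded from below. On
$]r,+\infty[$ we have $|dt|=du/(2\sqrt{P(u)})$, and this is integrable at $+\infty$.

If $r$ is a multiple root, then $u\equiv r$ is a solution. Since $u=r$ forces $\dot u=0$, our
solution is either this one or never takes the value $r$. For $r\geq0$ it follows that $u\leq r$, so
$u$ is bounded and (i) holds. For $r<0$, the function $u$ sweeps $]r,+\infty[$ monotonically, and
$|dt|$ is not integrable at $r$. This proves (ii).

A positive root of $P$ comes from a pair of conjugate, purely imaginary eigenvalues of $S_0$, so it is
a multiple root. If $r$ is simple, we thus have $r\leq u(0)$ and $P'(r)>0$, and $|dt|$ is integrable
at $r$. Then $u$ comes down from $+\infty$, turns back at $r$ and returns to $+\infty$, which proves
(iii).
\end{proof}

If $S_0=f(A)$, the $s_i$ are the values of $f$ at the eigenvalues of $A$. They are therefore non-zero
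linear functions of $z(0)$, and \eqref{eq:sharp} gives $\dot s_i=s_js_k$ for $\{i,j,k\}=\{1,2,3\}$.

\begin{coro}
Let $q$ be incomplete.
\begin{itemize}
\item[(a)] Suppose that all eigenvalues of $\Phi$ are real, and order the $s_i$ so that
$|s_1|\leq|s_2|\leq|s_3|$. The domain of the geodesic is $\R$ if $s_1=s_2=0$, a half-line if
$|s_1|=|s_2|>0$, and bounded if $|s_1|<|s_2|$.
\item[(b)] If $\Phi$ has a triple eigenvalue, then the geodesics over a certain invariant plane are
complete, and all the others are defined on half-lines.
\item[(c)] If $\Phi$ has non-real eigenvalues, write the $s_i$ as $s$ and $\alpha\pm i\beta$. The
planes $\{\alpha=0\}$ and $\{\beta=0\}$ are invariant. The domain is $\R$ if $\alpha=0$, a half-line
if $\beta=0$ and $0<|\alpha|\leq|s|$, and bounded in all other cases.
\end{itemize}
\end{coro}

\begin{proof}
In (a), $r=-s_1^2$. In (b), the three $s_i$ are equal to a single linear function $s$ with
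$\dot s=s^2$, and the plane is $\{s=0\}$. In (c), we have $\dot\alpha=s\alpha$ and
$\dot\beta=-s\beta$. If $\alpha=0$, then $r=\beta^2$ is a multiple root. If $\beta=0$, the $s_i$ are
real and we argue as in (a). If $\alpha\beta\neq0$, then $r=-s^2$ is simple.
\end{proof}

\section{Semicompleteness of the Euler-Arnold vector field}\label{sec:semi}

A holomorphic vector field is \emph{semicomplete} \cite{Rebelo} if each of its local solutions extends
to a single-valued solution on a domain $V\subseteq\C$ which leaves every compact set as $t$ tends to
a point of $\partial V$. This is the case when the solutions are meromorphic on $\C$: take for $V$ the
complement of the poles.

We use the following classical fact \cite[Chapters XX and XXI]{W-W}. If $P$ is a monic cubic
polynomial, every holomorphic germ satisfying $\dot u^2=4P(u)$ extends meromorphically to $\C$. (When
non-constant, it is, up to translations in $t$ and $u$, a Weierstrass function or one of its
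elementary degenerations.) Comparing leading terms shows that $(t-t_0)^2u(t)\to1$ at each pole $t_0$.

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
By Section~\ref{sec:SLC}, either all solutions are entire or the Lax-pair equation can be written as
\eqref{eq:sharp}. In the latter case $u$ is meromorphic on $\C$, by \eqref{eq:newton}. By
Lemma~\ref{lem:line}, $S$ can be continued along every path which avoids the poles of $u$.

Near a pole $t_0$, the $\C[A]$-valued function $(t-t_0)^2(S_0^2+uI)$ is holomorphic, with value $I$ at
$t_0$. The binomial series gives it a holomorphic and invertible square root $R(t)\in\C[A]$. For any
branch of $S$ near $t_0$, the function $J=(t-t_0)SR^{-1}$ satisfies $J^2=I$, by \eqref{eq:line}. Hence
$2J\dot J=0$, so $J$ is constant and $S=JR/(t-t_0)$ is meromorphic at $t_0$. By the monodromy theorem,
$S$ is meromorphic on $\C$.
\end{proof}

\begin{obs}
Theorem~\ref{thm:semi}, like \cite[Theorem 9.3]{EFR}, concerns the vector field $E$ on $\fg$. The
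geodesics themselves need not be single-valued. Indeed, if $z$ is an idempotent and $x=Az$, then
$[x,z]=-z$, so the matrix $x$ has eigenvalues $\pm1/2$. The geodesic $\exp(-\log(1-t)\,x)$ of $\SLC$
thus changes sign when $t$ turns once around $1$.
\end{obs}

\end{document}
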